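\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}[2]{\langle #1,#2^{\vee}\rangle}

\begin{document}
\title[Regular elements and string functions]
{Regular elements of the Weyl group and string functions of arbitrary level}
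\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V(\Lambda)$ be an integrable highest weight module of level $k$ over an affine Kac--Moody algebra, and let $w$ be a regular element of order $m$ in the finite Weyl group. For every type and every level, we express the graded trace of $w$ on a string of weight spaces in terms of the crystals of certain $m$-quotients of $\Lambda$. In the simply-laced types and the twisted types other than $A_{2n}^{(2)}$, if $m$ is prime to $k+h^\vee$, there is a single quotient, and it is a weight of the same algebra and the same level. The trace of a Coxeter element is then an infinite product of Rogers--Ramanujan type. In the simply-laced types we also obtain a positivity theorem for the traces on parafermion spaces and congruences for the ordinary string functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be an affine Kac--Moody algebra and let $\Lambda$ be a dominant integral weight of level $k\geq 1$. The string functions of $V(\Lambda)$ record the dimensions of the weight spaces $V(\Lambda)_{\mu-j\delta}$ for $j\in\Z$ \cite{Kac,KP}. For six classical families at level $1$, Kang and Kwon \cite{KK} explained the product formulas for these functions by extending the cores and quotients of partitions to Young walls. At higher levels such product formulas are exceptional.

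The weight spaces along a string are also representations of the stabilizer of $\mu$ in the Weyl group. So an element $w$ fixing $\mu$ has a {\it twining string function}
\[
\sigma^\Lambda_\mu(w;q)=\sum_{j\in\Z}\tr\big(w\,|\,V(\Lambda)_{\mu-j\delta}\big)\,q^j .
\]
Our aim is to show that, when $w$ is regular, cores and quotients govern this series at every level.

The finite-dimensional models are classical. Littlewood \cite{Li} showed that a Schur function twisted by $m$th roots of unity is zero or factors according to the $m$-quotient (see also \cite{Pr,AK}). Kostant \cite{Ko} showed that a Coxeter element has trace $0$ or $\pm1$ on the zero weight space of an irreducible module. Reeder \cite{Re1} and Nadimpalli, Pattanayak and Prasad \cite{NPP} extended Kostant's theorem to other elements of finite order.

For affine algebras, the twining characters of diagram automorphisms were found in \cite{FSS}. For elements of the Weyl group, the closest results known to us concern involutions. Feingold and Milas \cite{FM} found the Rogers--Ramanujan series in the variable $q^2$ as twining characters for $A_1^{(1)}$ at level $3$. Milas \cite{Mi} evaluated the trace of the Chevalley involution on the simply-laced parafermion algebras of odd level, and proved that its odd coefficients vanish. For $A_1^{(1)}$ at level $3$ he also pointed out that the same series are graded dimensions of the vacuum spaces of Lepowsky and Wilson \cite{LW}.

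Our main result, Theorem \ref{main}, holds for all affine types, all $\Lambda$ and all regular $w$. It writes $\sigma^\Lambda_\mu(w;q)$ as an explicit product times a signed count of elements in the crystals of the {\it $m$-quotients} of $\Lambda$, where $m$ is the order of $w$.

The affine case has a feature with no finite-dimensional counterpart. Suppose, for example, that $\g$ is simply-laced and that $m$ is prime to $\kappa=k+h^\vee$. Then there is one quotient $\Lambda^*$, and it is again a weight of $\g$ of level $k$. It is obtained by dividing $\Lambda+\rho$ by $m$ modulo $\kappa$. If $w$ is elliptic, the {\it trace} of $w$ on $V(\Lambda)$ in the homogeneous gradation becomes the {\it dimension} of $V(\Lambda^*)$ in the gradation attached to $w$ (Theorem \ref{dual}). In particular, let $c$ be a Coxeter element, of order $h$, and let $k$ be prime to $h$. Then
\[
\sigma^\Lambda_\mu(c;q)=\frac{\pm q^a}{F(q)}
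\prod_{\substack{\alpha>0\\ h\,|\,(\Lambda+\rho|\alpha)}}
\big(1-q^{(\Lambda+\rho|\alpha)}\big)^{\mult\alpha},
\]
where $F(q)$ is a product that depends only on $\g$. The numerator consists of those factors of the principally specialized Weyl--Kac numerator whose exponents are divisible by $h$, in the same way that the $h$-quotient of a partition keeps the hook lengths divisible by $h$. We do not treat elements that are not regular.

Section 2 collects the properties of regular elements that we need. In Section 3 we define the quotients and prove the main theorem. Section 4 contains the duality between the two gradations, the product formula, and the positivity and congruence results. In Section 5 we describe the quotients of type $A_{N-1}^{(1)}$ on an abacus, and show that for $m\,|\,N$ the formula is free of cancellation at every level.

\section{Affine root systems and regular elements}

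We use the notation of \cite{Kac}, except that we number the simple roots $\alpha_0,\dots,\alpha_n$ so that $\alpha_0$ has coefficient $1$ in the null root $\delta$. This makes a difference only in type $A_{2n}^{(2)}$. Let $\h$, $\Delta$, $Q$ and $W$ be the Cartan subalgebra, the set of roots, the root lattice and the Weyl group. Let $K$ be the canonical central element and $\epsilon$ the sign character of $W$. A bar denotes the corresponding object for the nodes $1,\dots,n$, or the classical part of a weight. Thus $Q=\bar Q\oplus\Z\delta$. We put $q=e^{-\delta}$ and $(q)_\infty=\prod_{j\geq1}(1-q^j)$. For an element $b$ of a highest weight crystal $B(\lambda)$, we put $\cont(b)=\lambda-{\rm wt}(b)$.

\begin{df}
An element $w\neq1$ of a finite Weyl group is {\it regular} if the group $\langle w\rangle$ acts freely on the roots. It is {\it elliptic} if it fixes no non-zero vector in the span of the roots.
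\end{df}

Our regular elements are the $\Z$-regular elements of \cite{RLYG}. They include the non-trivial regular elements in the sense of Springer.

\begin{ex}
The non-trivial powers of a Coxeter element are regular. In a symmetric group, so is a product of disjoint $m$-cycles with at most one fixed point. In type $E_8$ there are regular elliptic elements of orders $2,3,4,5,6,8,10,12,15,20,24$ and $30$.
\end{ex}

We will use the following two known results. Put $\zeta=e^{2\pi i/m}$.

\begin{thm}\label{known}
Let $\mathbf G$ be a complex simple group of adjoint type with root system $\Phi$, and let $\rho^\vee$ be half the sum of the positive coroots.
\begin{itemize}
\item[(1)] {\rm (\cite{RLYG})} Every representative in $\mathbf G$ of a regular elliptic element of order $m$ is conjugate to $\rho^\vee(\zeta)$.
\item[(2)] {\rm (\cite[Theorem 1]{Re2})} The centralizer of an element $s\in\mathbf G$ of order $m$ has dimension at least $|\Phi|/m$. Equality holds if and only if $s$ is conjugate to a representative of a regular elliptic element. By {\rm (1)}, that element then has order $m$.\qed
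\end{itemize}
\end{thm}

Fix a regular element $w\in\bar W$ of order $m$. Then $\langle w\rangle$ acts freely on the set $\Delta^{re}$ of real roots, because each real root is a non-zero multiple of a root in $\bar\Delta$ modulo $\delta$. After conjugation, we may assume that $w$ is an elliptic element of a standard parabolic subgroup $W_J$, where $J\subset\{1,\dots,n\}$. On each irreducible component of the root system $\Delta_J$, it is regular elliptic of order $m$.

We write $\g_J$, $Q_J$, $P_J$, $\rho_J$ and $\rho_J^\vee$ for the semisimple Lie algebra, the root lattice, the weight lattice and the Weyl vectors of $\Delta_J$. Set
\[
\pi=\frac1m\,(1+w+\cdots+w^{m-1}),\qquad
\Psi=\{\,\alpha\in\Delta_J \mid \pr{\rho}{\alpha}\in m\Z\,\}.
\]
The map $\pi$ projects $\h^*$ onto the $W_J$-fixed vectors, with kernel $\C Q_J$. For $\beta\in Q$, we have $\pi\beta\in\C\delta$ if and only if $\beta\in Q_J+\Z\delta$. Let $\hgt:Q\to\Z$ be the homomorphism with $\hgt\alpha_i=1$ for $i\neq0$ and $\hgt\delta=0$.

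Throughout, $\Lambda$ is a dominant integral weight of level $k\geq1$, and $\mu\in\Lambda+Q$ is fixed by $w$. Then $\pr{\mu}{\alpha}=0$ for $\alpha\in\Delta_J$. So $V(\Lambda)_{\mu-j\delta}$ is the zero weight space of the finite-dimensional $\g_J$-module
\[
U_j=\bigoplus_{\beta\in Q_J}V(\Lambda)_{\mu-j\delta+\beta},
\]
and $W_J$ acts on it. This action defines $\sigma^\Lambda_\mu(w;q)$.

The adjoint group of $\g_J$ acts on $U_j$, and a representative of $w$ moves every weight space of $U_j$ except the zero weight space. Hence Theorem \ref{known} (1) gives
\begin{equation}\label{trace}
\tr\big(w\,|\,V(\Lambda)_{\mu-j\delta}\big)
=\sum_{\beta\in Q_J}\zeta^{\hgt\beta}\dim V(\Lambda)_{\mu-j\delta+\beta}.
\end{equation}

\begin{lem}\label{orbit}
Let $\eta\in P_J$. If $m$ divides $\pr{\eta}{\alpha}$ for at most $|\Psi|$ roots $\alpha\in\Delta_J$, then $\eta\in W_J\rho_J+mQ_J$.
\end{lem}
\begin{proof}
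We may assume that $\Delta_J$ is irreducible. Let $\mathbf H$ be the simply connected group with root system $\Delta_J^\vee$ and maximal torus $T=\C Q_J/Q_J$. Let $s_\eta\in T$ be the class of $\eta/m$. The order of ${\rm Ad}\,s_\eta$ divides $m$, and its centralizer has dimension at most $|J|+|\Psi|$. This number is the dimension of the centralizer of $s_{\rho_J}$, which equals $|\Delta_J|/m$ by Theorem \ref{known}.

By part (2) of that theorem, ${\rm Ad}\,s_\eta$ has order $m$ and is conjugate to a representative of a regular elliptic element of order $m$. By part (1), both $s_\eta$ and $s_{\rho_J}$ are therefore conjugate in $\mathbf H$ to representatives of $w$. Since $w$ is elliptic, $1-w$ maps $T$ onto $T$, so all representatives of $w$ are conjugate. Thus $s_\eta$ and $s_{\rho_J}$ are conjugate in $\mathbf H$, and hence under $W_J$.
\end{proof}

\begin{lem}\label{equi}
Let $O$ be a $W_J$-orbit of roots not contained in $Q_J+\Z\delta$. Then each of the functions $\alpha\mapsto\hgt\alpha$ and $\alpha\mapsto\pr{\mu+\rho}{\alpha}$ takes every value modulo $m$ equally often on $O$.
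\end{lem}
\begin{proof}
Let $\beta\in O$. The weights of the finite-dimensional $(\g_J+\h)$-module $\bigoplus_{\alpha\in\beta+Q_J}\g_\alpha$ are real roots, and they form a saturated set. Hence $\sum_{\alpha\in O}e^\alpha$ is an integral combination of irreducible characters of $\g_J+\h$ all of whose weights are real roots.

For $0<l<m$, the element $w^l$ fixes none of these weights, so its representatives have trace $0$ on these modules. By Theorem \ref{known} (1), the same is true of $\exp(2\pi i\,l\rho_J^\vee/m)$. Since $\hgt\alpha-\langle\alpha,\rho_J^\vee\rangle$ is constant on $O$, we get $\sum_{\alpha\in O}\zeta^{l\hgt\alpha}=0$. This proves the first assertion.

For the second, note that $\pr{\mu+\rho}{\alpha}-\pr{\rho_J}{\alpha}$ is constant on $O$, and apply the same argument to the orbit $O^\vee$ in the affine algebra with the transposed Cartan matrix.
\end{proof}

\section{Quotients of a highest weight}

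Set
\begin{equation}
\begin{split}
\Delta_m&=\{\,\alpha\in\Delta^{re}\mid \pr{\mu+\rho}{\alpha}\in m\Z\,\},\\
\cO&=W(\Lambda+\rho)\cap(\mu+\rho+mQ+\Z\delta).
\end{split}
\end{equation}
The set $\Delta_m$ is stable under its own reflections and under translation by $6m\delta$. So it is empty or a reduced affine root system in the sense of \cite{Mac}, possibly reducible. Let $\Pi_m$ be the base of $\Delta_m\cap\Delta_+$, and let $W_m\subset W$ be the Weyl group of $\Delta_m$. Note that $\Delta_m\cap\Delta_J=\Psi$.

Let $\g_m$ be the Kac--Moody algebra defined by the Cartan matrix of $\Pi_m$. It is a direct sum of affine algebras, or zero if $\Delta_m$ is empty. Its root lattice maps to $Q$. Under this map the real roots correspond bijectively to $\Delta_m$, and the positive imaginary roots go to positive multiples of $\delta$. We always regard roots and contents for $\g_m$ as elements of $Q$ in this way.

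For $\nu=x(\Lambda+\rho)$ with $x\in W$, put $\epsilon(\nu)=\epsilon(x)$. The group $W_m$ acts freely on $\cO$. Each orbit contains exactly one $\nu$ with $\pr{\nu}{\alpha}>0$ for all $\alpha\in\Pi_m$. We denote the set of these $\nu$ by $\cO^+$.

\begin{df}
For $\nu\in\cO^+$, let $\Lambda_\nu$ be a dominant integral weight of $\g_m$ with
\[
\pr{\Lambda_\nu}{\alpha}=\frac1m\pr{\nu}{\alpha}-1\qquad(\alpha\in\Pi_m).
\]
We call $\Lambda_\nu$ an {\it $m$-quotient of $\Lambda$}. We put $\Gamma_\nu(q)=\sum q^j$, where the sum is over the pairs $(b,j)\in B(\Lambda_\nu)\times\Z$ such that
\begin{equation}\label{Gamma}
\pi\big(\nu-\rho-m\cont(b)\big)=\mu-j\delta .
\end{equation}
\end{df}

We also need two products and a constant, none of which depends on $\Lambda$. Let $n_j$ be the total multiplicity of the roots $\alpha$ of $\g_m$ with $\pi\alpha=j\delta$. Let $W_\Psi$ and $\rho_\Psi$ be the Weyl group and the Weyl vector of $\Psi$, and put $D(\nu)=\prod_{\alpha\in\Psi_+}\pr{\nu}{\alpha}$. We define
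\begin{equation}\label{FG}
\begin{gathered}
F(q)=\prod_{j\geq1}\ \prod_{\alpha\in\Delta,\ \pi\alpha=j\delta}(1-\zeta^{-\hgt\alpha}q^j)^{\mult\alpha},\\
G(q)=\prod_{j\geq1}(1-q^j)^{n_j},\qquad
d_w=\frac{D(\rho/m)}{D(\rho_\Psi)}.
\end{gathered}
\end{equation}
By Weyl's dimension formula, $d_w$ is a positive integer. It is the constant that appears in \cite{NPP}.

We will compare the Weyl--Kac formulas for $\g$ and $\g_m$ under the two specializations
\[
\phi(e^\beta)=\zeta^{\hgt\beta}e^{\pi\beta},\qquad \psi(e^\beta)=e^{m\pi\beta}\qquad(\beta\in Q).
\]
Define the {\it depth} of $e^{-\beta}$ to be the sum of the coefficients in $\beta$ of the $\alpha_i$ with $i\notin J$. It depends only on $\pi\beta$. So $\phi$ and $\psi$ are ring homomorphisms on the series that have finitely many terms below each depth. All the series to which we apply them are of this kind, because $\Delta_+$ and $\Lambda+\rho-W(\Lambda+\rho)$ have only finitely many elements with a given coefficient of $\alpha_0$.

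Put $M=m\pi(Q)+\Z\delta$, and let $\Delta'$ be the set of positive roots outside $Q_J+\Z\delta$.

\begin{lem}\label{den}
We have
\[
\phi\Big(\prod_{\alpha\in\Delta'}(1-e^{-\alpha})\Big)
=\psi\Big(\prod_{\alpha\in\Delta'\cap\Delta_m}(1-e^{-\alpha})\Big).
\]
\end{lem}
\begin{proof}
The set $\Delta'$ is a union of $W_J$-orbits. On such an orbit $O$, the map $\pi$ takes a single value $\beta$. By Lemma \ref{equi}, $O$ contributes $(1-e^{-m\beta})^{|O|/m}$ to each side.
\end{proof}

We denote this common value by $Z$. It is invertible, and its exponents lie in $M$.

For $\nu\in W(\Lambda+\rho)$, consider the Laurent polynomial
\[
\chi(\nu)=\frac{\sum_{y\in W_J}\epsilon(y)e^{y\nu-\rho-\mu}}{\prod_{\alpha\in\Delta_J\cap\Delta_+}(1-e^{-\alpha})}.
\]
Then $\phi(\chi(\nu))$ is a scalar multiple of $e^{\pi(\nu-\rho-\mu)}$. We find the scalar by the limit argument used for finite-dimensional characters in \cite{NPP} (see also \cite{Re1}).

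\begin{lem}\label{num}
Let $\nu\in W(\Lambda+\rho)$.
\begin{itemize}
\item[(1)] If $\nu\in\cO$, then $\phi(\chi(\nu))=\dfrac{D(\nu)}{D(\rho)}\,e^{\pi(\nu-\rho-\mu)}$ and $W_J\nu\cap\cO=W_\Psi\nu$.
\item[(2)] If $\pi(\nu-\rho-\mu)\in M$ and $\phi(\chi(\nu))\neq0$, then $W_J\nu$ meets $\cO$.
\end{itemize}
\end{lem}
\begin{proof}
The denominator identity for $\Delta_J^\vee$ gives
\begin{equation}\label{limit}
\phi(\chi(\nu))=\phi(e^{\nu-\rho-\mu})\,
\lim_{z\to\zeta}\ \prod_{\alpha\in\Delta_J\cap\Delta_+}
\frac{1-z^{-\pr{\nu}{\alpha}}}{1-z^{-\pr{\rho}{\alpha}}}.
\end{equation}

(1) Here $\hgt(\nu-\rho-\mu)\in m\Z$, and $\pr{\nu}{\alpha}\equiv\pr{\rho}{\alpha}\pmod m$ for all $\alpha\in\Delta_J$. So the factor indexed by $\alpha$ tends to $\pr{\nu}{\alpha}/\pr{\rho}{\alpha}$ if $\alpha\in\Psi$, and to $1$ otherwise. This gives the formula.

For $y\in W_J$, we have $y\nu\in\cO$ if and only if $y\nu-\nu$ lies in $Q_J\cap(mQ+\Z\delta)=mQ_J$. The stabilizer of a point in the affine reflection group $W_J\ltimes mQ_J$ is generated by reflections. So this condition holds if and only if $y\in W_\Psi$.

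(2) Choose $\nu_1\in\mu+\rho+mQ+\Z\delta$ with $\pi\nu_1=\pi\nu$. Since the limit in \eqref{limit} is not zero, $m$ divides $\pr{\nu}{\alpha}$ for at most $|\Psi|$ roots of $\Delta_J$. The same is true for $\nu_1$. By Lemma \ref{orbit}, both $\nu-\pi\nu$ and $\nu_1-\pi\nu_1$ lie in $W_J\rho_J+mQ_J$. Hence $y\nu\in\nu_1+mQ_J$ for some $y\in W_J$, and then $y\nu\in\cO$.
\end{proof}

\begin{lem}\label{quot}
For $\nu\in\cO^+$, we have
\[
\sum_{\nu'\in W_\Psi\backslash W_m\nu}\epsilon(\nu')\frac{D(\nu')}{D(\rho)}\,e^{\pi(\nu'-\nu)}
=\frac{\epsilon(\nu)}{d_w}\,G(q^m)\,Z\sum_{b\in B(\Lambda_\nu)}e^{-m\pi\cont(b)}.
\]
\end{lem}
\begin{proof}
The Weyl--Kac formula for $\g_m$ reads
\[
\sum_{y\in W_m}\epsilon(y)e^{(y\nu-\nu)/m}
=\prod_\alpha(1-e^{-\alpha})\sum_{b\in B(\Lambda_\nu)}e^{-\cont(b)},
\]
where $\alpha$ runs over the positive roots of $\g_m$ with multiplicity. Divide by $\prod_{\alpha\in\Psi_+}(1-e^{-\alpha})$, collect the left side into $W_\Psi$-orbits, and apply $\psi$. The remaining product on the right becomes $G(q^m)Z$. By Weyl's dimension formula for $\Psi$, the orbit of $\nu'=y\nu$ contributes
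\[
\epsilon(y)\frac{D(\nu'/m)}{D(\rho_\Psi)}\,e^{\pi(\nu'-\nu)}
=\epsilon(y)\,d_w\frac{D(\nu')}{D(\rho)}\,e^{\pi(\nu'-\nu)}.
\]
Since $\epsilon(y)=\epsilon(\nu)\epsilon(\nu')$, the lemma follows.
\end{proof}

These three lemmas give our main result.

\begin{thm}\label{main}
Let $\g$ be of any affine type, let $\Lambda$ be a dominant integral weight of positive level, and let $w\in\bar W$ be regular of order $m$. For every $\mu\in\Lambda+Q$ fixed by $w$, we have
\[
\sigma^\Lambda_\mu(w;q)=\frac{G(q^m)}{d_w\,F(q)}\sum_{\nu\in\cO^+}\epsilon(\nu)\,\Gamma_\nu(q).
\]
In particular, if $\cO$ is empty, then $w$ has trace $0$ on every weight space of the string.
\end{thm}
\begin{proof}
Write the Weyl--Kac formula for $\g$ as
\[
e^{-\mu}\ch V(\Lambda)\prod_{\alpha\in\Delta_+\setminus\Delta_J}(1-e^{-\alpha})^{\mult\alpha}
=\sum_{\nu\in W_J\backslash W(\Lambda+\rho)}\epsilon(\nu)\chi(\nu).
\]
Under $\phi$ the product becomes $F(q)Z$, whose exponents lie in the group $M$. Let $X$ be the sum of the terms of $\phi(e^{-\mu}\ch V(\Lambda))$ with exponents in $M$. By Lemma \ref{num},
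\[
F(q)\,Z\,X=\sum_{\nu'\in W_\Psi\backslash\cO}\epsilon(\nu')\frac{D(\nu')}{D(\rho)}\,e^{\pi(\nu'-\rho-\mu)}.
\]
Split $\cO$ into $W_m$-orbits, apply Lemma \ref{quot}, and cancel $Z$. We obtain
\[
F(q)\,X=\frac{G(q^m)}{d_w}\sum_{\nu\in\cO^+}\epsilon(\nu)
\sum_{b\in B(\Lambda_\nu)}e^{\pi(\nu-\rho-m\cont(b))-\mu}.
\]
Now keep the terms with exponents in $\Z\delta$. By \eqref{trace}, those of $X$ add up to $\sigma^\Lambda_\mu(w;q)$. By \eqref{Gamma}, those of the inner sum add up to $\Gamma_\nu(q)$.
\end{proof}

\begin{ex}
(1) Let $\g=A_2^{(1)}$, $\Lambda=\mu=2\Lambda_0$ and $w=s_1$. Then $\cO^+=\{\Lambda+\rho\}$ and $\Pi_2=\{\alpha_1+\alpha_2,\ \delta-\alpha_1,\ \delta-\alpha_2\}$. The quotient is the weight of $A_2^{(1)}$ with labels $(0,1,1)$. Since $F(q)=G(q^2)=(q^2)_\infty^2$ and $d_w=1$, we have
\[
\sigma^\Lambda_\mu(s_1;q)=\Gamma_{\Lambda+\rho}(q)=1+2q^2+4q^4+\cdots .
\]

(2) Let $\g=C_2^{(1)}$, $\Lambda=\mu=\Lambda_0$ and $w=-1$. Then $\g_2$ is of type $A_1^{(1)}$, the set $\cO^+$ is indexed by $\Z$, and all the quotients are trivial. We get
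\[
\sigma^\Lambda_\mu(-1;q)=\frac{(q)_\infty^2}{(q^2)_\infty^3}\sum_{j\in\Z}q^{4j^2+j}.
\]
\end{ex}

\section{$A_n^{(1)}$, $D_n^{(1)}$, $E_n^{(1)}$, $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$-case}

In this section $\g$ is of one of the types in the title, and $\kappa=k+h^\vee$. We recall some facts from \cite[Chapter 6]{Kac}. With $r_\alpha=(\alpha|\alpha)/2$, the real roots are $\alpha+jr_\alpha\delta$ for $\alpha\in\bar\Delta$ and $j\in\Z$, and their coroots are $\alpha^\vee+jK$. The group $W$ consists of the elements $t_\gamma y$ with $\gamma\in\bar Q$ and $y\in\bar W$. The translation $t_\gamma$ adds $\kappa\gamma$ to the classical part of a weight of level $\kappa$. Finally, $h^\vee$ equals the Coxeter number $h$ of $\bar\Delta$.

The condition in part (1) below plays the role of the condition that a partition has empty core.

\begin{prop}\label{core}
Let $g=\gcd(m,\kappa)$.
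\begin{itemize}
\item[(1)] The set $\cO$ is non-empty if and only if $\bar\Lambda+\bar\rho\in\bar W(\bar\mu+\bar\rho)+g\bar Q$.
\item[(2)] If $g=1$, then $\cO^+$ has exactly one element $\nu$, the algebra $\g_m$ is isomorphic to $\g$, and $\Lambda_\nu$ has level $k$.
\end{itemize}
\end{prop}
\begin{proof}
(1) An element $\nu\in W(\Lambda+\rho)$ lies in $\cO$ if and only if $\bar\nu\in\bar\mu+\bar\rho+m\bar Q$. The classical parts $\bar\nu$ run over $\bar W(\bar\Lambda+\bar\rho)+\kappa\bar Q$, and $m\bar Q+\kappa\bar Q=g\bar Q$.

(2) By (1), $\cO$ is not empty. Choose $v\in\Z$ with $v\kappa\equiv-1\pmod m$, and put $\xi=v(\bar\mu+\bar\rho)$. Then
\begin{equation}\label{Dm}
\Delta_m=\{\,\alpha+jr_\alpha\delta\mid\alpha\in\bar\Delta,\ j\equiv\pr{\xi}{\alpha}\ ({\rm mod}\ m)\,\}.
\end{equation}
The isometry given by $\alpha\mapsto\alpha+(\xi|\alpha)\delta$ on $\bar Q$ and $\delta\mapsto m\delta$ carries $\Delta^{re}$ onto $\Delta_m$. So $\g_m\simeq\g$, and its canonical central element corresponds to $mK$. Since $\langle\nu/m,mK\rangle=\kappa$, every quotient has level $k$.

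The element $t_\gamma y$ preserves the coset $\mu+\rho+mQ+\Z\delta$ if and only if
\[
\kappa\gamma\equiv(1-y)(\bar\mu+\bar\rho)\pmod{m\bar Q}.
\]
For each $y$, this determines $\gamma$ modulo $m\bar Q$. By \eqref{Dm}, $W_m$ maps onto $\bar W$ and contains $t_{m\alpha}$ for all $\alpha\in\bar\Delta$. So $W_m$ is the whole stabilizer of the coset, and it is transitive on $\cO$.
\end{proof}

Suppose now that $w$ is elliptic in $\bar W$. Then $\bar\mu=0$, so $\bar\Lambda\in\bar Q$. For $\beta\in Q$, put
\[
\deg\beta=(m\Lambda_0+\bar\rho\,|\,\beta),\qquad\text{and}\qquad
\dim^w_qV(\lambda)=\sum_{b\in B(\lambda)}q^{\deg\cont(b)}.
\]
We have $\deg\delta=m$. In the simply-laced types, this is the gradation attached to $w$ by Kac and Peterson \cite{KP2}, and it is the principal gradation when $w$ is a Coxeter element.

\begin{thm}\label{dual}
Let $w\in\bar W$ be regular elliptic of order $m$ prime to $\kappa$. There is a dominant integral weight $\Lambda^*$ of level $k$ such that
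\begin{equation}\label{star}
m(\bar\Lambda^*+\bar\rho)\in\bar W(\bar\Lambda+\bar\rho)+\kappa\bar P .
\end{equation}
For any such $\Lambda^*$, there is an integer $a$ such that
\[
\sigma^\Lambda_\mu(w;q)=\pm\,q^a\,\frac{G(q^m)}{d_w\,F(q)}\,\dim^w_{q^m}V(\Lambda^*).
\]
Moreover, $G(q)=\prod(1-q^{\deg\alpha})^{\mult\alpha}$, where $\alpha$ runs over the roots of $\g$ of positive degree.
\end{thm}
\begin{proof}
Let $\cO^+=\{\nu\}$. In \eqref{Dm} we have $\xi=v\bar\rho$ with $v$ prime to $m$. By Lemma \ref{orbit}, $\xi\equiv u\bar\rho\pmod{m\bar Q}$ for some $u\in\bar W$. Hence the isometry
\[
\iota(\beta)=u\bar\beta+(\deg\beta)\delta
\]
maps $\Delta^{re}$ onto $\Delta_m$, and $\pi\iota(\beta)=(\deg\beta)\delta$. Since $\iota(\delta)$ is a positive multiple of $\delta$, there is an $x\in W$ such that $\iota x$ maps the simple roots of $\g$ onto $\Pi_m$.

Identify $\g_m$ with $\g$ by $\iota x$. This gives the formula for $G(q)$. It also turns $\Lambda_\nu$ into a weight $\Lambda^*$ of $\g$ with
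\begin{equation}\label{pair}
m(\Lambda^*+\rho\,|\,\beta)=(\nu\,|\,\iota x\beta)\qquad(\beta\in Q).
\end{equation}
By \eqref{pair}, the classical part of $m\,x(\Lambda^*+\rho)$ is $u^{-1}\bar\nu+\kappa\bar\rho$. So \eqref{star} holds.

Up to a power of $q$, the series $\Gamma_\nu(q)$ equals $\sum_{b\in B(\Lambda^*)}q^{m\deg(x\cont(b))}$. Since $\ch V(\Lambda^*)$ is $W$-invariant, removing $x$ only changes this series by a power of $q$. Theorem \ref{main} now gives the formula for this $\Lambda^*$.

Let $\Lambda^{**}$ be another solution of \eqref{star}. As $m$ is invertible modulo $\kappa$, we have $\bar\Lambda^{**}+\bar\rho\in\bar W(\bar\Lambda^*+\bar\rho)+\kappa\bar P$. So the two weights differ, modulo $\C\delta$, by a diagram automorphism in the extended affine Weyl group. Hence $\ch V(\Lambda^{**})$ equals $t_\varpi\ch V(\Lambda^*)$ times a power of $q$, for some $\varpi\in\bar P$. By Lemma \ref{orbit}, $\bar\rho-m\varpi\in\bar W\bar\rho+m\bar Q$. Thus $t_{-\varpi}(m\Lambda_0+\bar\rho)$ is $W$-conjugate to $m\Lambda_0+\bar\rho$ modulo $\C\delta$, and the two graded dimensions agree up to a power of $q$.
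\end{proof}

\begin{rem}
Up to a diagram automorphism, $\Lambda\mapsto\Lambda^*$ multiplies $\bar\Lambda+\bar\rho$ by an inverse of $m$ modulo $\kappa$ and moves the result into the fundamental alcove. Permutations of this kind occur in the Galois symmetry of the modular $S$-matrix \cite{CG}.
\end{rem}

For a Coxeter element we obtain an affine form of Kostant's theorem.

\begin{cor}\label{cox}
Let $c\in\bar W$ be a Coxeter element, and suppose that $k$ is prime to $h$. Let $\cO^+=\{\nu\}$, and define $a$ by $\pi(\nu-\rho)=\mu-a\delta$. Then
\[
\sigma^\Lambda_\mu(c;q)=\frac{\epsilon(\nu)\,q^a}{F(q)}\,
\prod_{j\geq1}(1-q^{h\kappa j})^{\mult j\delta}
\prod_{\substack{\alpha\in\Delta^{re}_+\\ h\,|\,\pr{\Lambda+\rho}{\alpha}}}
\big(1-q^{(\Lambda+\rho|\alpha)}\big).
\]
\end{cor}
\begin{proof}
Here $m=h$ is prime to $\kappa$. Also $\Psi$ is empty, $d_w=1$ and $\deg\beta=(\rho|\beta)$. In the preceding proof we have $x=1$, so $\Gamma_\nu(q)=q^a\dim^c_{q^h}V(\Lambda^*)$. By the Weyl--Kac formula and the denominator identity,
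\[
G(q)\dim^c_qV(\Lambda^*)=\sum_{y\in W}\epsilon(y)q^{(\Lambda^*+\rho\,|\,\rho-y\rho)}
=\prod_{\alpha\in\Delta_+}\big(1-q^{(\Lambda^*+\rho|\alpha)}\big)^{\mult\alpha}.
\]
Replace $q$ by $q^h$. The root $j\delta$ gives the exponent $h\kappa j$. By \eqref{pair}, the real roots give the exponents $(\nu|\beta)$, where $\beta$ runs over the real roots with $\pr{\nu}{\beta}\in h\Z_{>0}$. Since $\nu\in W(\Lambda+\rho)$, we may replace $\nu$ by $\Lambda+\rho$ in this list.
\end{proof}

For the rest of this section, $\g$ is of type $A_n^{(1)}$, $D_n^{(1)}$ or $E_n^{(1)}$, and $w$ need not be elliptic. The homogeneous Heisenberg subalgebra gives a $W_J$-equivariant factorization
\[
\bigoplus_jV(\Lambda)_{\mu-j\delta}=S\big(\bar\h\otimes t^{-1}\C[t^{-1}]\big)\otimes\Omega^\Lambda_\mu ,
\]
where $\Omega^\Lambda_\mu$ is the vacuum space, also called the {\it parafermion space}. Put $\eta_w(q)=\prod_{j\geq1}\det(1-q^jw\,|\,\bar\h)$. Then the graded trace of $w$ on $\Omega^\Lambda_\mu$ is $\eta_w(q)\,\sigma^\Lambda_\mu(w;q)$.

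\begin{thm}\label{pos}
Let $w\in\bar W$ be regular of order $m$ prime to $\kappa$. Then the graded trace of $w$ on $\Omega^\Lambda_\mu$ has the form $\pm q^af(q^m)$, where $f(q)$ is a power series with non-negative integer coefficients.
\end{thm}
\begin{proof}
Let $\mathfrak l=\g_J+\bar\h$, $\theta={\rm Ad}\,\rho_J^\vee(\zeta)$ and $r=|\Delta_J|/m$. By Theorem \ref{known} (1), $\theta$ preserves a Cartan subalgebra $\mathfrak a$ of $\mathfrak l$, acts on it as $w$ acts on $\bar\h$, and permutes its root spaces in $r$ cycles of length $m$. Since $\theta^m=1$, we get
\[
F(q)=\prod_{j\geq1}\det(1-q^j\theta\,|\,\mathfrak l)=(q^m)_\infty^r\,\eta_w(q).
\]

Let $v$ be as in the proof of Proposition \ref{core}, and let $\mathfrak l_j$ and $\mathfrak a_j$ be the $\zeta^j$-eigenspaces of $\theta^v$. By \eqref{Dm}, the derived algebra of $\g_m$ is the subalgebra of $\g$ spanned by $K$, $\bar\h\otimes\C[t^{\pm m}]$ and the $\g_\alpha$ with $\alpha\in\Delta_m$. For $j\neq0$, the sum of its root spaces with $\pi\alpha=j\delta$ is $\mathfrak l_j\otimes t^j$. Hence $n_j=r+\dim\mathfrak a_j$, and Theorem \ref{main} becomes
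\begin{equation}\label{vac}
\eta_w(q)\,\sigma^\Lambda_\mu(w;q)=\frac{\epsilon(\nu)}{d_w}\,\Gamma_\nu(q)\prod_{j\geq1}(1-q^{mj})^{\dim\mathfrak a_j}.
\end{equation}

Let $U$ be the sum of the weight spaces of $V(\Lambda_\nu)$ that are counted by $\Gamma_\nu(q)$, graded by the integer $j$ in \eqref{Gamma}. Any two of the contents involved differ by an element of $Q_J+\Z\delta$. So all degrees in $U$ are congruent modulo $m$.

The Heisenberg algebra $\C K\oplus\bigoplus_{j\neq0}\mathfrak a_j\otimes t^j$ acts on $U$. The element $K$ acts as $k/m\neq0$, and $\mathfrak a_{-j}\otimes t^{-j}$ raises the degree by $mj$. By \cite[Lemma 9.13]{Kac}, $U$ is the tensor product of $S(\bigoplus_{j>0}\mathfrak a_{-j}\otimes t^{-j})$ and a vacuum space. Since $\dim\mathfrak a_{-j}=\dim\mathfrak a_j$, the right side of \eqref{vac} is $\epsilon(\nu)/d_w$ times the graded dimension of that vacuum space. Its coefficients are integers because the characters of a Weyl group are integer-valued.
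\end{proof}

When $w$ is a Coxeter element, the vacuum space in this proof is the principal vacuum space of $V(\Lambda^*)$ studied by Lepowsky and Wilson \cite{LW}.

The theorem also gives information about the ordinary string function $\sigma^\Lambda_\mu(q)=\sum_j\dim V(\Lambda)_{\mu-j\delta}\,q^j$.

\begin{cor}\label{cong}
Suppose that $m$ is a power of a prime $p$ that does not divide $\kappa$. Then the coefficient of $q^j$ in $(q)_\infty^n\,\sigma^\Lambda_\mu(q)$ is divisible by $p$ for all $j$ outside one residue class modulo $m$. If $w$ is a Coxeter element, then $\sigma^\Lambda_\mu(q)$ is congruent modulo $p$ to the product in Corollary \ref{cox}.
\end{cor}
\begin{proof}
The value of an integer-valued character at an element of $p$-power order is congruent to its degree modulo $p$. Apply this to the graded pieces of $\Omega^\Lambda_\mu$ and to the weight spaces of the string.
\end{proof}

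\begin{ex}\label{RR}
Let $\Lambda=\mu=k\Lambda_0$. Corollary \ref{cox} gives the following graded traces of a Coxeter element on $\Omega^\Lambda_\mu$, where all products are over $j\geq1$:
\begin{align*}
&A_1^{(1)},\ k=3:&&\prod_{j\equiv\pm1\ (5)}\frac1{1-q^{2j}},\\
&A_2^{(1)},\ k=2:&&\prod_{j\equiv\pm1\ (5)}\frac1{1-q^{3j}},\\
&D_4^{(1)},\ k=5:&&\prod_{j\equiv\pm1,\pm3\ (11)}\frac1{(1-q^{6j})^3}\ \prod_{j\equiv\pm4,\pm5\ (11)}\frac1{1-q^{6j}}.
\end{align*}
The first line is the identity of \cite{FM}. For $E_8^{(1)}$ at any odd level, Corollary \ref{cong} with $m=8$ shows that the degree $j$ part of $\Omega^\Lambda_\mu$ has even dimension unless $8\,|\,j$.
\end{ex}

\begin{rem}
In types $A_1$, $D_{2l}$, $E_7$ and $E_8$, the element $w=-1$ acts as the Chevalley involution. For $\Lambda=\mu=k\Lambda_0$ and odd $k$, Theorem \ref{pos} recovers the vanishing of the odd coefficients proved in \cite{Mi}. It also shows that the even coefficients are non-negative, as \cite[Conjecture 1.1]{Mi} predicts. We do not prove that conjecture here.
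\end{rem}

\section{$A_{N-1}^{(1)}$-case}

Let $\g$ be of type $A_{N-1}^{(1)}$ and let $m\geq2$ divide $N$. Let $w$ be the product of the cycles $(1,\dots,m)$, $(m+1,\dots,2m)$, and so on. The level $k$ is now arbitrary. We put
\[
\kappa=k+N,\qquad g=\gcd(m,k)=\gcd(m,\kappa),\qquad m'=m/g .
\]
As at level $1$ \cite{KK}, the formulas are simplest for the Fock space $\bigoplus_{j\geq0}V(\Lambda-j\delta)^{\oplus p(j)}$, where $p(j)$ is the number of partitions of $j$. Its twining string function is
\[
\Sigma^\Lambda_\mu(w;q)=\frac{\sigma^\Lambda_\mu(w;q)}{(q)_\infty}.
\]

Write $\bar\Lambda+\bar\rho=(\lambda_1,\dots,\lambda_N)$ and $\bar\mu+\bar\rho=(\mu_1,\dots,\mu_N)$ as integer vectors with the same sum. Since $w$ fixes $\mu$, the $\mu_i$ form $N/m$ runs of $m$ consecutive integers. The {\it bead configuration} of $\Lambda$ is the periodic set $\{\lambda_1,\dots,\lambda_N\}+\kappa\Z$. The gaps between its consecutive beads are the numbers $\pr{\Lambda}{\alpha_i}+1$. We place it on the abacus whose $m$ runners are the residue classes modulo $m$. Translation by $\kappa$ permutes the runners in $g$ cycles.

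\begin{lem}\label{typeA}
The algebra $\g_m$ is a sum of $g$ algebras of type $A_{N/g-1}^{(1)}$, understood as zero if $N=g$. Moreover,
\[
d_w=1,\qquad F(q)=\frac{(q^m)_\infty^N}{(q)_\infty},\qquad
G(q)=\frac{(q)_\infty^N}{(q^{m'})_\infty^g}.
\]
\end{lem}
\begin{proof}
The root $\varepsilon_i-\varepsilon_l+j\delta$ lies in $\Delta_m$ if and only if $\mu_i-\mu_l+j\kappa\equiv0\pmod m$. This has a solution $j$ exactly when $\mu_i\equiv\mu_l\pmod g$, and then $j$ is determined modulo $m'$. So the components of $\Delta_m$ correspond to the sets
\[
I_s=\{\,i\mid\mu_i\equiv s\ ({\rm mod}\ g)\,\}\qquad(0\leq s<g).
\]
Each $I_s$ has $N/g$ elements, and each component has null root $m'\delta$.

If $m'\nmid j$, then for each $i$ exactly one $l\neq i$ in the same run solves the congruence, so $n_j=N$. If $m'\,|\,j$, then only imaginary roots lie over $j\delta$, so $n_j=N-g$. This gives $G(q)$. The formula for $F(q)$ follows directly from \eqref{FG}. Finally, $\Psi$ is empty, so $d_w=1$.
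\end{proof}

The quotients can now be read from the abacus. Let $\nu\in\cO^+$. The coordinates of $\bar\nu$ give the same bead configuration as the $\lambda_i$. The values of $\nu$ on the simple coroots of the $s$th component of $\Delta_m$ are the gaps between consecutive beads on the $s$th runner. Hence, up to a rotation of the Dynkin diagram, the $s$th component of $\Lambda_\nu$ is the weight of level $k/g$ whose bead configuration is that runner, with its positions numbered consecutively.

\begin{lem}\label{sign}
The sign $\epsilon(\nu)$ is the same for all $\nu\in\cO^+$.
\end{lem}
\begin{proof}
Suppose that $\nu$ and $x\nu$ lie in $\cO^+$, where $x\in W$. Then $x$ preserves the coset $\mu+\rho+mQ+\Z\delta$ and the set of positive roots of $\Delta_m$. Its image in $\bar W$ preserves each $I_s$.

The group $W_m$ maps onto the group of permutations that preserve each $I_s$. The translations that preserve the coset are the $t_{m'\gamma}$ with $\gamma\in\bar Q$. So $x\in W_m\,t_{m'\gamma}$ for some $\gamma\in\bar Q$.

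Put $c_s=\sum_{i\in I_s}\gamma_i$. On the $s$th component of $\Delta_m$, the element $x$ acts as the element of length zero in the extended affine Weyl group that has the same class as this translation. So it permutes $I_s$ by the $c_s$th power of a cycle of length $N/g$. Since $\sum_sc_s=0$, we get $\epsilon(x)=\prod_s(-1)^{(N/g-1)c_s}=1$.
\end{proof}

Combining Theorem \ref{main}, Proposition \ref{core} (1) and the last two lemmas, we obtain the affine form of Littlewood's theorem.

\begin{thm}
If $\lambda_1,\dots,\lambda_N$ are not equally distributed among the residue classes modulo $g$, then $\Sigma^\Lambda_\mu(w;q)=0$. Otherwise,
\[
\Sigma^\Lambda_\mu(w;q)=\frac{\pm1}{(q^{mm'})_\infty^{\,g}}\sum_{\nu\in\cO^+}\Gamma_\nu(q).
\]
In particular, at every level, the non-zero traces of $w$ on a string of weight spaces of the Fock space all have the same sign.\qed
\end{thm}

\begin{ex}
(1) Let $N=m=3$ and $\Lambda=\mu=2\Lambda_0$, so that $g=1$. The bead configuration is $\{0,1,2\}+5\Z$. The position $3j$ carries a bead if and only if $j\in\{0,2,4\}+5\Z$. The gaps of this set are $2,2,1$. So the quotient is $\Lambda_1+\Lambda_2$ up to rotation, and its principal vacuum space gives the second product in Example \ref{RR}.

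(2) Let $N=m=2$ and $\Lambda=\mu=2\Lambda_0$, so that $g=2$. Then $\g_2=0$ and
\[
\Sigma^\Lambda_\mu(w;q)=\frac1{(q^2)_\infty^2}\sum_{j\in\Z}q^{4j^2+j}.
\]
The graded trace on $\Omega^\Lambda_\mu$ is $1+q^2+q^3+\cdots$. So the assumption that $m$ is prime to $\kappa$ cannot be dropped from Theorem \ref{pos}.
\end{ex}

\end{document}
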